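\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{Edge Bounds for Bipartite and Triangle-Free Matchstick Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that the largest number of edges in an $n$-vertex bipartite matchstick graph is exactly $\lfloor 2n-\sqrt{2n-7/4}-3/2\rfloor$, as attained by rhombic tilings. Among all triangle-free matchstick graphs these tilings are not optimal: the maximum is $2n-c_n\sqrt n$ with $0.9-o(1)\le c_n\le 1.196+o(1)$, where the previous range was $0.282$ to $1.415$. Our proofs extend the duality between rhombic tilings and pseudoline arrangements to drawings with other faces.
\end{abstract}

\section{Introduction}

A {\em matchstick graph} is a graph drawn in the plane with non-crossing straight edges of unit length. Lavoll\'ee and Swanepoel~\cite{LS} proved Harborth's conjecture that with $n$ vertices it has at most $3n-\sqrt{12n-3}$ edges. The extremal graphs are made of triangles, so it is natural to ask what happens when triangles are forbidden. For penny graphs, in which vertices must also be at least one unit apart, Swanepoel~\cite{Swa} conjectured that the square grid is best, and a proof has recently been announced~\cite{Ste}. Matchstick graphs behave differently, because their faces may be arbitrarily thin.

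Geh\'er, Pach, Swanepoel, and T\'oth~\cite[Problem 1]{GPST} asked for the maximum number $T(n)$ of edges in a triangle-free matchstick graph with $n$ vertices. They proved
$$
\Bigl\lfloor 2n-\sqrt{2n-\tfrac74}-\tfrac32\Bigr\rfloor\le T(n)\le 2n-\tfrac{\sqrt2}{5}\sqrt n,
$$
and we know of no later improvement. The lower bound comes from rhombic tilings, which are bipartite. We prove three results.

\begin{enumerate}
\item For bipartite graphs, the lower bound above is the exact answer for every $n$ (Theorem~\ref{thm:bip}).
\item In general it is not even asymptotically sharp in its second term: $T(n)\ge 2n-\sqrt{10n/7}-9$ (Theorem~\ref{thm:lower}).
\item $T(n)\le 2n-0.9\sqrt n+5$ (Theorem~\ref{thm:upper}).
\end{enumerate}

Thus we solve the bipartite case of the problem completely. We do not determine the coefficient of $\sqrt n$ in the general case, but we reduce the ratio between its bounds from $5$ to less than $4/3$.

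\section{Rhombi and pseudolines}

Define the {\em deficit} of a graph with $n$ vertices and $m$ edges to be $k=2n-m-2$. For a connected plane graph with $f$ bounded faces, Euler's formula gives
$$
k=m-2f,\qquad n=f+k+1.
$$
So our problem is to find how many faces are possible with a given deficit.

Our starting point is a duality from Eppstein's work on drawing media~\cite{Epp04}. If all bounded faces of a drawing are strictly convex and centrally symmetric, then joining the midpoints of opposite sides produces a {\em weak pseudoline arrangement}, a system of curves in which no two cross more than once. The reason is that each curve meets edges of only one slope, and the slopes of two curves determine the direction in which they can cross. When all bounded faces are rhombi, there are $f$ crossings and $m-2f=k$ curves, so $f\le\binom k2$. Eppstein later counted the edges of squaregraphs in this way~\cite{Epp18}. The same curves appear in work on parallelogram tilings~\cite{KS,Ken}, and as the rhombus chains of~\cite{GPST}.

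The upper bound of~\cite{GPST} stops every curve when it reaches a face that is not a rhombus. We will instead continue curves through such faces, and control how their slopes change. It is enough to do this for biconnected graphs, whose faces are simple polygons.

\begin{lemma}\label{lem:blocks}
Let $\varphi$ be nondecreasing and superadditive on the nonnegative integers, with $\varphi(0)=0$. If every biconnected block of a triangle-free plane graph $G$ satisfies $f\le\varphi(k)$, then $G$ satisfies $n\le\varphi(k)+k+1$.
\end{lemma}

\begin{proof}
A bridge has deficit one and no bounded face, and the other blocks have deficit at least two. Both $m$ and $f$ are additive over blocks. If $G$ has $c$ components, the deficits of its blocks therefore sum to $k'=m-2f=k-2(c-1)$. Hence $n=f+k'+c\le\varphi(k)+k+1$.
\end{proof}

For constructions we use the duality in the other direction. Start with an $x$-monotone path of unit edges, the {\em front}. Repeatedly add an $x$-monotone path of unit edges that joins two vertices of the front and otherwise lies above it, and make the new path part of the front. No crossings can arise. In particular, two consecutive edges of increasing slope can be {\em flipped} by adding a rhombus above them. This exchanges their slopes and leaves the deficit unchanged.

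If vertices are deleted in the reverse of the order in which they were added, each deletion removes at most two edges. So a graph built in this way with deficit $k$ and at least $n$ vertices has an $n$-vertex subgraph with at least $2n-2-k$ edges.

Begin with $k$ edges of increasing slope and flip until the slopes decrease. The result is bipartite, with deficit $k$ and $\binom{k+1}2+1$ vertices. Choosing $k=\lceil\sqrt{2n-7/4}-1/2\rceil$ gives the lower bound of~\cite{GPST}.

\section{Reflecting pseudolines with pentagons}

A new pseudoline increases the deficit by one and crosses each old pseudoline once. We now show that a pentagon, at the same cost, can send {\em two} pseudolines back across many that they have already crossed.

\begin{theorem}\label{thm:lower}
$T(n)\ge 2n-\sqrt{10n/7}-9$.
\end{theorem}

\begin{proof}
Fix integers $r$ and $j$, and numbers $\varepsilon_1>\dots>\varepsilon_j>0$. Define
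$$
w_i=\Bigl(\varepsilon_i,\;(-1)^{i+1}\sqrt{1-\varepsilon_i^2}\Bigr),\qquad
Z_0=(1.9,\,0.5),\qquad Z_i=Z_{i-1}-w_i .
$$
The vector $Z_0$ is the sum of two unit vectors with directions approximately $25.5^\circ$ and $4.0^\circ$. If the $\varepsilon_i$ are small enough, then each $Z_i$ is close to $(1.9,\pm0.5)$. It is then the sum of two unit vectors, its {\em pair}, with directions in $(3^\circ,26^\circ)$ for even $i$ and in $(-26^\circ,-3^\circ)$ for odd $i$. Choose also $r$ {\em flat} unit vectors, with distinct directions in $(-1^\circ,1^\circ)$.

Start with the flat vectors and the pair of $Z_0$, in increasing order of slope, and sort them into decreasing order by $\binom{r+2}2$ flips. Then perform rounds $i=1,\dots,j$. At the start of round $i$ the front is sorted, and consists of the flat vectors, the pair of $Z_{i-1}$, and $w_1,\dots,w_{i-1}$. The two edges of the pair are consecutive.

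If $i$ is odd, replace this pair by $w_i$ followed by the pair of $Z_i$. The two paths have the same endpoints. The new one lies above the old one, because the old one rises throughout, while the new one rises more steeply and then descends. So we have added a pentagon. Now sort the front again. Each vector of the new pair moves right past the $r$ flat vectors, and $w_i$ moves left past the $\lfloor(i-1)/2\rfloor$ earlier vectors $w_h$ with $h$ odd. If $i$ is even, perform the mirror image of this step, placing $w_i$ after the pair of $Z_i$.

Each pentagon adds two vertices and three edges. Therefore
$$
k=r+j+2,\qquad f=\binom{r+2}2+\sum_{i=1}^j\Bigl(1+2r+\Bigl\lfloor\frac{i-1}2\Bigr\rfloor\Bigr).
$$
A unit triangle has no room inside it for another edge, so any triangle would be a face. All bounded faces are rhombi or pentagons, so the graph is triangle-free.

With $r=3t$ and $j=2t$ we get $k=5t+2$ and $f>35t^2/2$. For $t=\lceil\sqrt{2n/35}\,\rceil$ the graph has at least $n$ vertices and $k\le\sqrt{10n/7}+7$. Deleting the surplus vertices gives the result.
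\end{proof}

For example, $r=2$ and $j=1$ give $17$ vertices and $27$ edges, where the rhombic tilings give $26$ edges.

\section{Faces of even length}

We next show that even faces never help. The idea is to continue two curves through each face so that their slopes do not decrease, and separately two curves so that their slopes do not increase. This resembles the convex chains in Dey's bound on $k$-sets~\cite{Dey}. The main difficulty is that faces need not be monotone.

Let $G$ be a biconnected matchstick graph. Choose coordinates in which its vertices have distinct $x$-coordinates, and direct its edges to the right. An edge is a {\em floor} edge of the face above it and a {\em ceiling} edge of the face below it. A corner of a face is a {\em source} if both of its edges leave the vertex, and a {\em sink} if both enter. These {\em extreme} corners divide the boundary into floor and ceiling {\em chains}. In a simple polygon, the convex extreme corners outnumber the reflex ones by two. At a convex source the floor has smaller slope than the ceiling, and at a convex sink it has larger slope.

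\subsection{Cells and words}

Add a vertex $s$ to the left of $G$, joined to its leftmost vertex, and a vertex $t$ to the right, joined to its rightmost vertex. Join $s$ to $t$ by two monotone polygonal arcs, one below and one above everything else. This replaces the outer face by two simple polygons. Subdivide each edge of $G$ into three parts.

We divide the faces into {\em cells}, regions bounded by two directed paths (a floor and a ceiling), by adding directed edges of two types. These edges are purely topological, and any extreme corner that they create is declared convex.

\begin{description}
\item[Type 1.] If three consecutive extreme corners are reflex, convex, and convex, in either direction, join the first to the third. Direct the new edge so that the reflex corner is replaced by two corners that are not extreme.
\item[Type 2.] Suppose that a chain has convex corners at both ends, and that the edges $b,b'$ of $G$ adjoining it there are distinct. Join the subdivision points of $b$ and $b'$ that are farther from the chain, in the direction of the chain.
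\end{description}

Either type cuts off one cell. In the rest of the face the convex extreme corners still outnumber the reflex ones by two. As long as a reflex extreme corner remains, a cut of type~1 is available, so any sequence of cuts can be completed to a division into cells. This completion is the usual one for upward planar drawings~\cite{BDLM}.

The completed graph has no source or sink vertex except $s$ and $t$, since every other such vertex had a reflex extreme corner. It is also acyclic. For, a directed cycle enclosing as few cells as possible could not bound a single cell, and extending an edge inside it forwards and backwards would give a cycle enclosing fewer. So we have a planar $st$-graph. The dual of such a graph is acyclic~\cite[Chapter~4]{DETT}, and we can sweep a directed $s$--$t$ path from the bottom arc to the top arc, in each step replacing the floor of one cell by its ceiling.

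A {\em letter} $X$ is a pair $(p(X),q(X))$ of extended real numbers. The middle part of an edge of $G$ with slope $\sigma$ carries the letter $(\sigma,\sigma)$. Edges added by cuts may carry words of auxiliary letters, and nothing else carries a letter. Thus each directed path spells a word. Two letters of a word, with $X$ anywhere before $Y$, form an {\em increasing pair} if $p(X)<q(Y)$, and a {\em decreasing pair} if $p(X)>q(Y)$.

A {\em wiring} of a face consists of a division into cells, a choice of auxiliary letters, and for each cell a number $\mu\ge 0$ with two matchings of size $\mu$ from its floor letters $X$ to its ceiling letters $Y$. In the {\em rising} matching we require $p(X)\le p(Y)$, and in the {\em falling} matching we require $q(X)\ge q(Y)$. The {\em score} of a cell is
$$
\#\{\mbox{increasing pairs on its floor}\}+\#\{\mbox{decreasing pairs on its ceiling}\}-\tbinom\mu2 .
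$$
The score of a wiring is the sum of the scores of its cells. Its {\em saving} is $\sum\mu$ minus its number of auxiliary letters.

Cells with $\mu=0$ have nonnegative score. So we will describe only some cells of a wiring, and complete it with $\mu=0$ and no further letters.

These definitions are symmetric. Reflection in a vertical line reverses words, replaces $(p,q)$ by $(-q,-p)$, and exchanges the two matchings. Reflection in a horizontal line replaces $(p,q)$ by $(-p,-q)$ and exchanges floors with ceilings. Both preserve score and saving.

\begin{lemma}\label{lem:sweep}
If the bounded faces of $G$ have wirings with total saving $S$ and total score $Q$, then $Q\le\binom{m-S}2$.
\end{lemma}

\begin{proof}
Use $\mu=0$ in the cells outside $G$. The {\em price} of a cell is $\beta=r-\mu$, where $r$ is its number of ceiling letters. Every letter lies on exactly one ceiling, so the total price is $m-S$. During the sweep, let $N$ be the price paid so far and $L$ the length of the current word. A cell has $l\ge\mu$ floor letters, so $L\le N$ at all times.

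Consider the number of increasing pairs as we pass one cell. A letter to the right of the cell gains at most $\beta$ pairs, by the rising matching. A letter to its left gains at most $\beta$, by the falling matching. The ceiling has $\binom r2=\binom\beta2+\beta\mu+\binom\mu2$ pairs of letters. Hence, if the cell has score $z$, the number of increasing pairs grows by at most
$$
\beta(L-l)+\tbinom\beta2+\beta\mu-z\;\le\;\beta N+\tbinom\beta2-z\;=\;\tbinom{N+\beta}2-\tbinom N2-z .
$$
The first and last words are empty, so summing over the cells gives the result.
\end{proof}

\subsection{Wiring a face}

The next lemma is the only place where we use parity and unit lengths. It extends to simple polygons the known fact that an odd number of unit vectors in a half-plane have a sum of length at least one (Problem~1 of the 1973 International Mathematical Olympiad).

\begin{lemma}\label{lem:turn}
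Let $e_0,\dots,e_{\ell-1}$ be the edges of a simple equilateral polygon in counterclockwise order, with $\ell$ even. Then for some $1\le i<j\le\ell-1$, the signed turning angles of the path $e_i,\dots,e_j$ sum to at least $\pi$.
\end{lemma}

\begin{proof}
Place $e_0$ from $(0,0)$ to $(1,0)$, and let $d_i$ be the total turning from $e_0$ to $e_i$. Then $d_1<\pi<d_{\ell-1}$. Suppose that $d_j-d_i<\pi$ whenever $1\le i<j\le\ell-1$. Comparing with $d_1$ and $d_{\ell-1}$ shows that $0<d_i<2\pi$ for all $i\ge1$. It follows that the polygon has no point below the $x$-axis, since at a lowest point its direction would pass through a multiple of $2\pi$.

The path $e_1,\dots,e_{\ell-1}$ therefore crosses a generic line of height $y>0$ alternately upwards and downwards. Pair each upward crossing, of direction $\alpha$, with the next downward crossing, of direction $\pi+\alpha'$. By assumption $0<\alpha'<\alpha<\pi$. Let the path have $U$ ascending edges, $D$ descending edges, and $H$ horizontal edges; the horizontal ones point left. The path moves one unit to the left in total, and its edges have unit length, so
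$$
\int\sum(\cot\alpha'-\cot\alpha)\,dy=1-H,\qquad
\int\sum(\csc\alpha-\csc\alpha')\,dy=U-D .
$$
Comparing derivatives gives $|\csc\alpha-\csc\alpha'|<\cot\alpha'-\cot\alpha$. Hence $|U-D|<1-H$. So $H=0$ and $U=D$, and $\ell=2U+1$ is odd, a contradiction.
\end{proof}

\begin{lemma}\label{lem:chain}
The cell made by a cut of type~2 can be wired with saving one and positive score.
\end{lemma}

\begin{proof}
By symmetry assume that the chain is a floor, with first slope $a$ and last slope $a'$. The ceiling has two letters, with slopes $b>a$ and $b'<a'$. These inequalities give the two matchings, with $\mu=1$. If $a<a'$, the floor has an increasing pair. Otherwise $b>b'$, and the ceiling has a decreasing pair.
\end{proof}

A {\em comb} is a counterclockwise sequence of consecutive chains $F_1,C_1,\dots,F_h,C_h$ with the following properties. The floor chain $F_1$ starts at a convex source $u$. Each {\em tooth} $F_i,C_i$ meets at a convex sink. For $i<h$, the chains $C_i$ and $F_{i+1}$ start at a reflex source $v_i$. Finally, $C_h$ starts either at a reflex source $v_h$, or at $u$. In the latter case the comb is the whole boundary, and we call it {\em closed}.

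A {\em link} consists of a floor edge of the comb and a ceiling edge, in the same or a later tooth, whose slope is at least as large. Along the comb, the direction of travel is $\arctan\sigma$ on a floor edge of slope $\sigma$, and $\pi+\arctan\sigma$ on a ceiling edge. So a subpath of the comb turns by at least $\pi$ exactly when its first and last edges form a link.

\begin{lemma}\label{lem:comb}
A comb containing a link can be cut into cells wired with saving one and positive total score. A closed comb with an even number of edges has a wiring with saving two and positive score.
\end{lemma}

\begin{proof}
For the first claim we use the given link. For the second we use two disjoint links, found as follows. The two edges at $u$ form a link, and by Lemma~\ref{lem:turn} neither of them belongs to all links. By K\H{o}nig's theorem there are two disjoint links. Obtaining them by an augmenting path from the link at $u$, we may assume that they cover both edges at $u$. In particular, if they end in the same tooth, then this is tooth $h$ and one of them starts in tooth~$1$.

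Make cuts of type~1 from $u$ to each $v_i$ in turn, calling the new edges $D_i$. We obtain cells $K_1,\dots,K_h$, where $K_i$ has floor $D_{i-1}F_i$ and ceiling $D_iC_i$ (omitting nonexistent edges). For each chosen link from a tooth numbered at most $i$ to a later tooth than $i$, put a letter $(\sigma,-\infty)$ on $D_i$, where $\sigma$ is the slope of the floor edge of the link.

Let $\mu_i$ be the number of chosen links that start in, end in, or pass through $K_i$. They give a rising matching of size $\mu_i$. Each link uses one more cell than it uses auxiliary letters, so it contributes one to the saving.

Now we find the falling matchings. Let $Y_i$ and $Z_i$ be the last floor and ceiling letters of $K_i$. They come from edges meeting at a convex sink, so $q(Y_i)>q(Z_i)$. If no link ends in $K_i$, match the letters of $D_i$ to arbitrary floor letters. If one link ends there, match $Y_i$ to $Z_i$, and the letter of $D_i$, if any, to another floor letter.

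It remains to treat two links ending in $K_h$. If $h=1$, the mirror image of the face is also a closed comb, and two disjoint links in it give the falling matching. If $h>1$, then $D_{h-1}$ carries a letter. Change the second value of its first letter to $+\infty$. In $K_{h-1}$, use the pair $Y_{h-1},Z_{h-1}$ in place of the pair containing this letter, and match the other letter of $D_{h-1}$, if any, to another floor letter. In $K_h$, match $Y_h$ to $Z_h$ and the changed letter to another ceiling letter.

Finally we count the score. Suppose that a link ends in $K_i$, where it matches a floor letter $X$ to a ceiling letter $Z$. If $p(Z)\le q(Z_i)$, then $p(X)<q(Y_i)$, so $X\ne Y_i$ and $X,Y_i$ is an increasing pair. Otherwise $Z,Z_i$ is a decreasing pair. Different links give different pairs. Also, if $D_i$ carries two letters, they form a decreasing pair. So every cell with $\mu_i=2$ has at least one pair counted in its score, and no score is negative. In the last cell where a link ends, the score is at least $\mu_i-\binom{\mu_i}2=1$.
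\end{proof}

\begin{lemma}\label{lem:even}
Every bounded face of even length has a wiring with saving two and positive score.
\end{lemma}

\begin{proof}
A face with no reflex extreme corner is a closed comb with one tooth, and Lemma~\ref{lem:comb} applies. Otherwise, consider the maximal runs of convex corners in the cyclic sequence of extreme corners. The number of consecutive convex--convex pairs exceeds the number of consecutive reflex--reflex pairs by two. This leaves the following cases.

\begin{description}
\item[Separated chains:]
Two runs have length at least two, or one run has length at least five, or one run has length four and its middle chain has at least two edges. Then there are two chains with convex ends, separated on each side by at least two edges of $G$. Make a cut of type~2 at each, and apply Lemma~\ref{lem:chain} twice.

\item[One run of length three:]
All other runs have length one, and no two reflex corners are consecutive. The face or its mirror image is a closed comb, and Lemma~\ref{lem:comb} applies.

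\item[One run of length four:]
All other runs have length one, there is exactly one reflex--reflex pair, and the middle chain of the long run is a single edge $e_0$. By symmetry let $e_0$ be a ceiling edge. Counterclockwise from its left endpoint, the rest of the boundary consists of a comb, a floor chain between two reflex corners, and the mirror image of a comb.

Along this path the direction of travel is $\arctan\sigma$ on floor edges, $\pi+\arctan\sigma$ on the ceiling edges of the first comb, and $-\pi+\arctan\sigma$ on those of the second. So the subpath given by Lemma~\ref{lem:turn} lies within one of the two combs, and gives a link in it. By symmetry assume that it is the first comb, and save one there by Lemma~\ref{lem:comb}. The floor chain ending at the right endpoint of $e_0$ has convex ends, and neither it nor its adjoining edges belong to the first comb. Save one more there by Lemma~\ref{lem:chain}.
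\end{description}
\end{proof}

\begin{theorem}\label{thm:bip}
For every $n\ge1$, the maximum number of edges in a bipartite matchstick graph with $n$ vertices is
$\bigl\lfloor 2n-\sqrt{2n-7/4}-3/2\bigr\rfloor$.
\end{theorem}

\begin{proof}
In a biconnected block, Lemma~\ref{lem:even} gives wirings with $S=2f$ and $Q\ge f$. By Lemma~\ref{lem:sweep}, $f\le\binom{m-2f}2=\binom k2$. By Lemma~\ref{lem:blocks}, the whole graph has $n\le\binom{k+1}2+1$, which is equivalent to the stated bound on $m=2n-2-k$. The rhombic tilings of Section~2 attain it.
\end{proof}

\section{Faces of arbitrary length}

Pentagons can make curves cross repeatedly, so for the general bound we use a different resource. The gain from each pentagon is limited by the width of the drawing, and a wide drawing has a long outer face, which also adds to the deficit.

Fix a generic $x$-direction, and let $w(e)$ be the length of the projection of an edge $e$ onto it. Vertical segments cut any face into trapezoids (possibly triangles), each with one floor edge and one ceiling edge. Their widths sum to $\frac12\sum w(e)$, taken over the edges of the face. Call a trapezoid {\em widening} if its ceiling has larger slope than its floor, and {\em narrowing} if it has smaller slope.

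\begin{lemma}\label{lem:pent}
In a simple equilateral pentagon, the widening trapezoids have total width at least $\min w(e)$, and so do the narrowing ones.
\end{lemma}

\begin{proof}
By symmetry we consider only widening trapezoids. Let $u$ be the leftmost vertex, with floor edge $ua$ and ceiling edge $ub$. Let $\Delta$ be the triangle between these edges, to the left of both $a$ and $b$. If $\Delta$ has no vertex in its interior, it is widening and wide enough.

Otherwise let $v$ be the leftmost vertex inside $\Delta$. It is a reflex source, and the part of $\Delta$ to its left is widening. Reflecting in a horizontal line if necessary, let the pentagon be $u,a,v,z,b$. The edge $va$ has smaller slope than $ua$ and the same length, so $v$ is higher than $u$. Hence $ub$ has positive slope.

If $vz$ has smaller slope than $ub$, then widening trapezoids continue from $u$ until they reach the $x$-coordinate of $z$ or $b$, which suffices. If not, then $w(vz)\le w(ub)$ and $z$ is higher than $b$. As $vz$ does not cross $ub$, the vertex $z$ is to the right of $b$. The part of $\Delta$ to the left of $v$ then has width $w(ub)+w(bz)-w(vz)\ge w(bz)$.
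\end{proof}

Let $G$ be biconnected and triangle-free. For a bounded face $F$ of length at least six, set $g(F)=\frac12\sum_{e\in F}w(e)$. For a pentagon, subtract $\min_{e\in F}w(e)$ from this value. Let $B=\frac12\sum w(e)$, summed over the outer face. Let $R$ be the sum, over all rhombic bounded faces, of the product $w(e)w(e')$ for two adjacent sides.

\begin{lemma}\label{lem:width}
$R\le B^2/2+(B+2)\sum g(F)$, where the sum is over bounded faces of length at least five.
\end{lemma}

\begin{proof}
Let $G$ project onto $[0,W]$. Cut the non-rhombic bounded faces into trapezoids. Do the same for the parts of the outer face that lie vertically between two edges; these parts have total width $B-W\ge0$. The trapezoids and rhombi are convex and have disjoint interiors, so they can be ordered with each piece preceding all pieces vertically above it~\cite{GY}.

Initially let $\sigma(x)$ be the slope of the lowest edge at abscissa $x$. Process the pieces in order, each time replacing the slopes of the floor by those of the ceiling. Let $\Phi$ be the area of
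$$
\{(x,x')\mid x<x',\ \sigma(x)<\sigma(x')\}.
$$
It starts at no more than $W^2/2$ and is never negative. A rhombus only exchanges two intervals of values, and decreases $\Phi$ by $w(e)w(e')$. A widening trapezoid increases $\Phi$ by at most its width times its distance from $x=0$. A narrowing one increases it by at most its width times its distance from $x=W$.

Thus a face of length at least six adds at most $Wg(F)$, and the outer face adds at most $W(B-W)$. In a pentagon, Lemma~\ref{lem:pent} shows that each of the two kinds of trapezoid has total width at most $g(F)$. A pentagon has width at most two, so it adds at most $(W+2)g(F)$. Finally, $W\le B$ and $W^2/2+W(B-W)\le B^2/2$.
\end{proof}

\begin{theorem}\label{thm:upper}
$T(n)\le 2n-0.9\sqrt n+5$.
\end{theorem}

\begin{proof}
Consider a biconnected block, with outer face of length $2\beta$. From $k=m-2f$ we get
\begin{equation}\label{eq:cost}
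\sum_F(|F|-4)=2k-2\beta,
\end{equation}
summed over the bounded faces. We apply Lemma~\ref{lem:width} in a uniformly random direction and in the perpendicular direction, marking the quantities for the second direction with primes.

First we bound $R+R'$ from below. A rhombus with smaller angle $\gamma$ contributes, in expectation,
$$
\frac2\pi\int_0^\pi|\cos\theta\,\cos(\theta-\gamma)|\,d\theta
=\Bigl(1-\frac{2\gamma}\pi\Bigr)\cos\gamma+\frac2\pi\sin\gamma
\;\ge\;1-\Bigl(1-\frac2\pi\Bigr)\sin\gamma .
$$
With $\delta=\pi/2-\gamma$, the inequality says that $\tan(\delta/2)\le2\delta/\pi$, which holds by convexity. The rhombus has area $\sin\gamma$, and by the isoperimetric inequality the total area is at most $\beta^2/\pi$. So the number $f_4$ of rhombic faces satisfies
\begin{equation}\label{eq:rhombi}
f_4\le \mathbb E(R+R')+(1-2/\pi)\,\beta^2/\pi .
\end{equation}

For the upper bound, note that $(w(e),w'(e))$ is a unit vector for each edge. Therefore $\|(B,B')\|\le\beta$ and $\|(B+2,B'+2)\|\le\beta+3$. Likewise a face of length at least six has $\|(g,g')\|\le|F|/2\le\frac32(|F|-4)$.

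For a pentagon, write these five unit vectors as $(\cos\gamma_i,\sin\gamma_i)$, with $0\le\gamma_1\le\dots\le\gamma_5\le\pi/2$. Then
$$
(g,g')=\tfrac12\sum_{i=2}^4(\cos\gamma_i,\sin\gamma_i)
+\tfrac12(\cos\gamma_1-\cos\gamma_5,\ \sin\gamma_5-\sin\gamma_1),
$$
which has length at most $\frac32+\sin\frac{\gamma_5-\gamma_1}2$. Each of $\gamma_1$ and $\pi/2-\gamma_5$ is the distance from a random point on a circle of length $\pi$ to the nearest of five fixed points. Its expectation is least for equally spaced points, where it is $\pi/20$. By concavity of the sine, the expected length of $(g,g')$ is at most
$$
\Gamma=\tfrac32+\sin\tfrac\pi5=2.0877\ldots
$$

Now combine Lemma~\ref{lem:width}, the Cauchy--Schwarz inequality, (\ref{eq:cost}), and (\ref{eq:rhombi}). With $A=\frac12+(1-2/\pi)/\pi=0.6156\ldots$, we obtain
$$
f_4\le A\beta^2+\Gamma(\beta+3)(2k-2\beta)
\le\frac{\Gamma^2}{2\Gamma-A}\,k^2+6\Gamma k
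\le1.225k^2+13k .
$$
By (\ref{eq:cost}) there are at most $2k$ other bounded faces, so $f\le1.225k^2+15k$. By Lemma~\ref{lem:blocks}, every triangle-free matchstick graph has
$$
n\le1.225k^2+16k+1\le1.225(k+7)^2 .
$$
Hence $k\ge0.9\sqrt n-7$, and the result follows from $m=2n-2-k$.
\end{proof}

\section{Conclusions and open problems}

Rhombic tilings have the most edges among bipartite matchstick graphs, but pentagons allow $\Theta(\sqrt n)$ more. Several questions remain.

\begin{itemize}
\item Does $(2n-T(n))/\sqrt n$ converge, and to what? Any limit lies between $0.9$ and $\sqrt{10/7}$, and we do not claim that either value is sharp. Our upper bound charges each pentagon separately. It does not use the fact that the curve through the steep side of a reflecting pentagon must also end somewhere, at a further cost.

\item What is the coefficient of $\sqrt n$ when all odd cycles below a fixed length are forbidden?

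\item Which bipartite graphs attain equality in Theorem~\ref{thm:bip}, and when can they have bounded faces other than rhombi?
\end{itemize}

\end{document}
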